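\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\m{\mathfrak m}
\newcommand\CT{\mathcal C}
\newcommand\X{\mathcal X}
\newcommand\RR{\mathcal R}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\abpe}{abpe}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mean Rational Approximation]{Mean Rational Approximation for All Compact Planar Sets and All Exponents}
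\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le t<\infty$, Conway and Yang described the algebra $R^t(K,\mu)\cap L^\infty(\mu)$ when $K$ is a string of beads, and Yang later treated every compact set $K$. We prove a structure theorem for every compact set and every exponent $0<t<\infty$. In the pure case, the algebra consists of the bounded pointwise limits of rational functions along an increasing chain of $K$-convex compact sets. For $t\ge1$ every chain occurs, so these algebras are completely classified. This converse is false for each $t<1$. As consequences, the theorems of Thomson and Brennan hold for all $t>0$. So does the string of beads theorem, with no assumption on the analytic bounded point evaluations.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Write $M_0(E)$ for the finite complex Borel measures with compact support in $E\subset\C$, and $M_0^+(E)$ for the positive ones. Area measure is $\m$, its restriction to $E$ is $\m_E$, and ``a.e.'' refers to $\m$ unless another measure is named. The open disk with center $\lambda$ and radius $\delta$ is $\D(\lambda,\delta)$, and $kB$ is the concentric dilate of a disk $B$. The letters $C,c$ denote positive constants, which are absolute unless we say otherwise.

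For compact $K$, let $\Rat(K)$ be the rational functions with no pole on $K$, and let $R(K)$ be their closure in the supremum norm $\|\cdot\|_K$. Given $\mu\in M_0^+(K)$ and $0<t<\infty$, the closures in $L^t(\mu)$ of $\Rat(K)$ and of the polynomials are $R^t(K,\mu)$ and $P^t(\mu)$. Put $\|f\|_t=(\int|f|^td\mu)^{1/t}$ and
\[
R^{t,\infty}(K,\mu)=R^t(K,\mu)\cap L^\infty(\mu).
\]
The space $R^t(K,\mu)$ is \emph{pure} if it contains no $L^t(\mu|_\Delta)$ with $\mu(\Delta)>0$. The set $\abpe(R^t(K,\mu))$ of \emph{analytic bounded point evaluations} is the union of the disks $B\subset K$ for which some $M$ satisfies $\sup_B|r|\le M\|r\|_t$ for all $r\in\Rat(K)$.

The model for the subject is the following theorem. Thomson \cite{thomson} proved it for polynomials, and Brennan \cite{b08} proved it in general, following Conway and Elias \cite{ce93}.

\begin{theorem}[Thomson 1991, Brennan 2008]\label{TB}
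Let $1\le t<\infty$, let $R^t(K,\mu)$ be pure, and let $U=\abpe(R^t(K,\mu))$. If the components of $\C\setminus K$ have diameters bounded away from zero, then evaluation on $U$ maps $R^{t,\infty}(K,\mu)$ isometrically and weak-star homeomorphically onto $H^\infty(U)$.
\end{theorem}

Small holes change the answer. A \emph{string of beads} is a set $K$ obtained from $\overline\D$ by deleting open subdisks, the beads, with real centers and disjoint closures, so that $K\cap\R$ is nowhere dense in $\R$ and has positive length. For $x\in\R$ put
\[
\Lambda(x,s)=\{z:|\operatorname{Re}z-x|\le|\operatorname{Im}z|\le s\}.
\]
Call $x$ a \emph{two-sided point} of an open set $U$ if $\inte\Lambda(x,s)\subset U$ for some $s>0$. If $E$ is a Borel set of such points, each $F\in H^\infty(U)$ has nontangential limits $F_+$ from above and $F_-$ from below almost everywhere on $E$, with respect to length. Let $H^\infty(U,E)$ consist of those $F$ with $F_+=F_-$ almost everywhere on $E$.

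\begin{theorem}[Conway and Yang 2022, \cite{cy22}]\label{CY}
Let $K$ be a string of beads and $1\le t<\infty$. Suppose that $R^t(K,\mu)$ is pure and that $\abpe(R^t(K,\mu))=\Omega:=\inte K$. Then, for some Borel set $E_0\subset K\cap\R$, every $f\in R^t(K,\mu)$ satisfies $f_+=f_-$ almost everywhere on $E_0$, and evaluation maps $R^{t,\infty}(K,\mu)$ isometrically and weak-star homeomorphically onto $H^\infty(\Omega,E_0)$.
\end{theorem}

The theory was developed for other sets in \cite{cy19,cy22b}. The strongest result we know is the next one. For a bounded Borel set $\mathcal D$, let $H^\infty(\mathcal D)$ be the weak-star closure in $L^\infty(\m_{\mathcal D})$ of the bounded functions that are analytic off some compact subset of $\C\setminus\mathcal D$.

\begin{theorem}[Yang 2023, \cite{y23}]\label{Yang}
If $K$ is compact, $1\le t<\infty$, and $R^t(K,\mu)$ is pure, then for some Borel set $\mathcal D\subset K$ there is an isometric isomorphism and weak-star homeomorphism of $R^{t,\infty}(K,\mu)$ onto $H^\infty(\mathcal D)$ that fixes the rational functions.
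\end{theorem}

These results leave two questions. Their proofs use the dual of $L^t(\mu)$, which is trivial when $t<1$ and $\mu$ has no atoms. Does the theory survive in that range? Also, the set $\mathcal D$ is defined through the annihilator of $R^t(K,\mu)$. Which algebras actually occur for a given $K$? We answer the first question for all $K$. We answer the second for all $K$ when $t\ge1$.

\begin{definition}
A compact set $X\subset K$ is \emph{$K$-convex} if no component of $\C\setminus X$ is contained in $K$. A \emph{$K$-chain} is an increasing sequence $\X=(X_n)$ of $K$-convex sets. Let $Q(X)$ be the set of points of $X$ that are not peak points for $R(X)$, and put
\[
\RR=\RR(\X)=\bigcup_nQ(X_n).
\]
The algebra $H^\infty(\X)$ consists of those $F\in L^\infty(\m_\RR)$ for which there are $r_n\in\Rat(K)$ with $\sup_n\|r_n\|_{X_n}<\infty$ and $r_n\to F$ a.e.\ on $\RR$.
\end{definition}

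\begin{MTheorem}
Let $K\subset\C$ be compact, $\mu\in M_0^+(K)$, and $0<t<\infty$. There is a Borel partition $K=\Delta_0\cup\Delta_1$ such that
\[
R^t(K,\mu)=L^t(\mu|_{\Delta_0})\oplus R^t(K,\mu|_{\Delta_1})
\]
and the second summand is pure. If $R^t(K,\mu)$ is pure, there is a $K$-chain $\X$ for which (1)--(3) hold.

(1) We have $\spt\mu\subset\overline\RR$. The map $r\mapsto r|_\RR$ extends to a linear injection $\rho$ on $R^t(K,\mu)$ that takes convergence in $L^t(\mu)$ to convergence in $\m_\RR$-measure. Given $f\in R^t(K,\mu)$, the chain can be chosen so that $\rho(f)$ has a representative on $\bigcup X_n$ that belongs to every $R(X_n)$ and equals $f$ there $\mu$-a.e.

(2) The map $\rho$ is an isometric isomorphism and a weak-star homeomorphism of $R^{t,\infty}(K,\mu)$ onto $H^\infty(\X)$.

(3) $\abpe(R^t(K,\mu))=\bigcup_n\inte X_n=\RR\cap\inte K$.

Conversely:

(4) For every $K$-chain $\X$ there is a weight $w>0$ on $\RR$ such that, for all $1\le t<\infty$, the space $R^t(K,w\m_\RR)$ is pure and $R^{t,\infty}(K,w\m_\RR)=H^\infty(\X)$.
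\end{MTheorem}

Thus, for $t\ge1$, the algebras in Theorem \ref{Yang} are exactly the algebras $H^\infty(\X)$. Combining (2), (4), and the case $t=1$ of Theorem \ref{Yang} shows that Theorem \ref{Yang} itself holds for all $t>0$. The restriction $t\ge1$ in (4) is sharp, by Example \ref{cheese}. We do not determine which chains occur for $t<1$ and general $K$.

\begin{corollary}\label{TBall}
Theorem \ref{TB} holds for $0<t<\infty$. In particular, for every $t>0$, either $P^t(\mu)=L^t(\mu)$ or $P^t(\mu)$ has analytic bounded point evaluations.
\end{corollary}

For a string of beads we recover the explicit form of Theorem \ref{CY} for all exponents and without its hypothesis on point evaluations. We also find all possible sets $E_0$. Compact sets of positive length were realized for $t=2$ in \cite[Proposition 3.4]{cy22}.

\begin{theorem}\label{beads}
Let $K$ be a string of beads and $\Omega=\inte K$.

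(a) Let $0<t<\infty$, let $R^t(K,\mu)$ be pure, and let $U=\abpe(R^t(K,\mu))$. There is a Borel set $E_0$ of two-sided points of $U$ such that $\rho(f)_+=\rho(f)_-$ almost everywhere on $E_0$ for every $f\in R^t(K,\mu)$, and $\rho$ maps $R^{t,\infty}(K,\mu)$ isometrically and weak-star homeomorphically onto $H^\infty(U,E_0)$.

(b) For every Borel set $E\subset K\cap\R$ there is $\mu$ such that, for all $0<t<\infty$, the space $R^t(K,\mu)$ is pure, $U=\Omega$, and $E_0=E$ up to a set of zero length.
\end{theorem}

The proof uses none of Theorems \ref{TB}--\ref{Yang}, but it borrows ideas from earlier work. Tolsa's theorems were brought to this subject by Brennan \cite{b06} and by Aleman, Richter, and Sundberg \cite{ars}. The use of bounded Cauchy transforms as building blocks in Vitushkin's scheme comes from \cite{cy22,y23}. Functions defined on increasing unions of compact sets go back to Borel \cite{borel}. Making a weight out of annihilating measures, as we do in (4), is a device of McCarthy \cite{mc}. The new step is to fix one dominated sequence of rational functions. Its sublevel sets form the chain, and its majorant supplies annihilating measures even when $t<1$.

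Section 2 collects the tools and Section 3 gives examples. The chain is constructed in Section 4, and Section 5 contains the approximation argument. The Main Theorem is proved in Section 6 and Theorem \ref{beads} in Section 7.

\section{\textbf{Preliminaries}}

The Cauchy transform $\CT\nu(z)=\int(w-z)^{-1}d\nu(w)$ of $\nu\in M_0(\C)$ converges absolutely a.e., and $\db\CT\nu=-\pi\nu$. For a disk $B$ of radius $\delta$,
\begin{equation}\label{L1}
\int_B|\CT\nu|\,d\m\le2\pi\delta\|\nu\|.
\end{equation}
If $\eta\in M_0(\C)$ has bounded density, then $\CT\eta$ is continuous, and partial fractions and Fubini's theorem give
\begin{equation}\label{product}
\CT\eta\,\CT\nu=\CT\big((\CT\eta)\nu\big)+\CT\big((\CT\nu)\eta\big)\quad\text{a.e.}
\end{equation}
We write $\CT_\epsilon\nu(z)$ for the Cauchy integral over $|w-z|>\epsilon$, and $\CT_*\nu=\sup_\epsilon|\CT_\epsilon\nu|$.

If $F$ is analytic near $\infty$ and vanishes there, write
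\[
F(z)=c_1(F)(z-a)^{-1}+c_2(F,a)(z-a)^{-2}+\cdots.
\]
The analytic capacity $\gamma(E)$ is the supremum of $|c_1(F)|$ over such functions that are analytic and bounded by $1$ off a compact subset of $E$. We use the following facts from \cite[VIII.2 and VIII.4]{gamelin}.

\begin{itemize}
\item[(G1)] A disk has capacity equal to its radius. A continuum has capacity at least a quarter of its diameter. A compact subset of $\R$ has capacity at least a quarter of its length.
\item[(G2)] If $E_i\subset E$ and each disk of radius $\gamma(E)$ meets at most $p$ of the $E_i$, then $\sum\gamma(E_i)\le C_p\gamma(E)$, with $C_p$ depending only on $p$.
\item[(G3)] If $\lambda\in X$ and $\limsup_{\delta\to0}\gamma(\D(\lambda,\delta)\setminus X)/\delta>0$, then $\lambda$ is a peak point for $R(X)$.
\end{itemize}
By (G1), if $B$ has radius $\delta$ and a component of $\C\setminus X$ meets $B$ but is not contained in $2B$, then
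\begin{equation}\label{arc}
\gamma(2B\setminus X)\ge\delta/4.
\end{equation}

\begin{theorem}[Tolsa \cite{t03}; see {\cite[Chapters 4 and 6]{t14}}]\label{Tolsa}
Let $E,E_i$ be Borel sets.

(1) If $0<\gamma(E)<\infty$, some $\eta\in M_0^+(E)$ has $\|\eta\|\ge c\gamma(E)$ and $|\CT\eta|\le1$ a.e.

(2) $\gamma(\bigcup_{i=1}^\infty E_i)\le C\sum_{i=1}^\infty\gamma(E_i)$.

(3) $\gamma(\{\CT_*\nu>s\})\le C\|\nu\|/s$ for $\nu\in M_0(\C)$ and $s>0$.
\end{theorem}

\begin{lemma}\label{maximal}
Let $\mathcal M\nu(z)$ be the supremum over $\delta>0$ of the mean of $|\CT\nu|$ on $\D(z,\delta)$. Then $\gamma(\{\mathcal M\nu>s\})\le C\|\nu\|/s$.
\end{lemma}

\begin{proof}
Put $\nu^*(z)=\sup_\delta|\nu|(\D(z,\delta))/\delta$, and split $\nu$ at distance $2\delta$ from $z$. By \eqref{L1}, the near part contributes at most $C\nu^*(z)$ to the mean. On $\D(z,\delta)$, the transform of the far part differs from $\CT_{2\delta}\nu(z)$ by at most $C\nu^*(z)$. Hence $\mathcal M\nu\le\CT_*\nu+C\nu^*$. By Vitali's lemma, $\{\nu^*>s\}$ is covered by disks whose radii sum to at most $5\|\nu\|/s$. Now apply Theorem \ref{Tolsa}.
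\end{proof}

For compact $X$, let $R^\infty(X)$ be the weak-star closure of $R(X)$ in $L^\infty(\m_{Q(X)})$.

\begin{theorem}\label{DB}
(1) (Davie \cite{davie}) Every $F\in R^\infty(X)$ is the a.e.\ limit on $Q(X)$ of functions $f_k\in R(X)$ with $\|f_k\|_X\le\|F\|_\infty$.

(2) (Browder \cite{browder}) If $\lambda\in Q(X)$ and $\epsilon>0$, the set of $z\in X$ such that $|f(z)-f(\lambda)|\le\epsilon\|f\|_X$ for all $f\in R(X)$ has area density one at $\lambda$.
\end{theorem}

The set in (2) contains no peak point when $\epsilon<1$. So the two parts together give the following.

\begin{corollary}\label{osc}
If $\lambda\in Q(X)$ and $\epsilon>0$, there is a Borel set $S\subset Q(X)$, of density one at $\lambda$, on which every $F\in R^\infty(X)$ has essential oscillation at most $\epsilon\|F\|_\infty$.
\end{corollary}

\begin{lemma}\label{chain}
Let $\X$ be a $K$-chain.

(a) A function $F\in L^\infty(\m_\RR)$ lies in $H^\infty(\X)$ if and only if $F|_{Q(X_n)}\in R^\infty(X_n)$ for all $n$. In that case the approximants can be chosen with $\|r_n\|_{X_n}\le\|F\|_\infty$. In particular, $H^\infty(\X)$ is a weak-star closed algebra.

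(b) $\RR\cap\inte K=\bigcup\inte X_n$.
\end{lemma}

\begin{proof}
(a) The sets $Q(X_n)$ increase, and necessity follows from bounded convergence. By Runge's theorem, $\Rat(K)$ is dense in $R(X_n)$. For sufficiency, use this and Davie's theorem to find $r_n$ with $\|r_n\|_{X_n}\le\|F\|_\infty$ and $\int_{Q(X_n)}|r_n-F|\,d\m\le2^{-n}$.

(b) Interior points of $X_n$ are not peak points. Points of $\partial X_n\cap\inte K$ are peak points, by $K$-convexity, \eqref{arc}, and (G3).
\end{proof}

Finally, let $F\in L^\infty(\m)$ and $\varphi\in C_c^\infty(B)$, where $B$ has radius $\delta$. Vitushkin's localization operator is
\[
T_\varphi F=\varphi F+\frac1\pi\CT(F\db\varphi\,\m).
\]
It kills constants, and $\db T_\varphi F=\varphi\db F$. Moreover $\|T_\varphi F\|_\infty\le C\delta\|\nabla\varphi\|_\infty\|F\|_\infty$, and
\[
c_1(T_\varphi F)=-\frac1\pi\int F\db\varphi\,d\m,\qquad c_2(T_\varphi F,a)=-\frac1\pi\int F\db\big((z-a)\varphi\big)d\m.
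\]

\section{\textbf{Examples}}

\begin{example}
For the constant chain $X_n=K$ we have $H^\infty(\X)=R^\infty(K)$, an algebra of the kind that Chaumat \cite{chaumat} found for weak-star rational approximation. Nonconstant chains give more. Let $K=\overline\D$, $U=\D\setminus[0,1)$, and $X_n=\{z\in U:\dist(z,\partial U)\ge1/n\}$. Runge's theorem gives $H^\infty(\X)=H^\infty(U)$.
\end{example}

\begin{example}\label{cheese}
There is a compact set $K$ with $\m(Q(K))>0$ such that $R^t(K,\mu)=L^t(\mu)$ for all $\mu\in M_0^+(K)$ and all $0<t<1$. Thus Main Theorem (4) fails for the constant chain for every $t<1$.
\end{example}

\begin{proof}
Let $A_k=2^{-k}(\mathbb Z+i\mathbb Z)\cap\D(0,3)$ and $s_k=c\,4^{-k}k^{-2}$. Delete from $\overline\D$ all disks $\D(a,s_k)$ with $a\in A_k$ and $k\ge1$, taking $c$ so small that their radii sum to less than $1/2$. The classical Swiss cheese argument gives $R(K)\ne C(K)$. Hence $\m(Q(K))>0$ by Bishop's theorem \cite[II.11]{gamelin}.

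Fix $t<1$, and let constants depend on $t$. Put $e_a(z)=(z-a)^{-1}$. Take $\lambda\in K$ with $\int|e_\lambda|\,d\mu<\infty$, and take $0<\delta<1$. Let $\mathbb E$ denote the average over $a\in A_k\cap\D(\lambda,\delta)$. For $z\in K$, separate the lattice points within $2^{-k}$ of $z$ from the others. This gives
\[
\mathbb E|e_a(z)|^t\le C\delta^{-t}+C\delta^{-2}4^{-k}s_k^{-t}\le C\delta^{-t}
\]
once $k=k(\delta)$ is large, because $t<1$. Consider the cases $|z-\lambda|<2\delta$ and $|z-\lambda|\ge2\delta$. In both,
\[
\mathbb E|e_a(z)-e_\lambda(z)|^t\le C|e_\lambda(z)|^t.
\]
The left side tends to $0$ with $\delta$ when $z\ne\lambda$. Dominated convergence gives $e_\lambda\in R^t(K,\mu)$.

So $R^t(K,\mu)\cap L^1(\mu)$ is a closed subspace of $L^1(\mu)$ containing $e_\lambda$ for a.e.\ $\lambda\in\C$. Any $g\in L^\infty(\mu)$ that annihilates it has $\CT(g\mu)=0$ a.e., and so $g=0$. Therefore $R^t(K,\mu)$ contains $L^1(\mu)$, which is dense in $L^t(\mu)$.
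\end{proof}

\section{\textbf{Construction of the chain and of the map $\rho$}}

Fix $K$, $\mu$, and $0<t<\infty$, and abbreviate $R^t=R^t(K,\mu)$ and $\A=R^{t,\infty}(K,\mu)$. Approximating one factor at a time shows that $\A\cdot R^t\subset R^t$. So $\A$ is an algebra.

\begin{lemma}\label{closed}
If $u\in L^t(\mu)$ and $u\ge1$, then $W_u=\{h\in L^\infty(\mu):uh\in R^t\}$ is weak-star closed. In particular, $\A=W_1$ is weak-star closed.
\end{lemma}

\begin{proof}
The unit ball of $W_u$ is convex, and it is closed in $L^2(\mu)$ by dominated convergence. Hence it is weakly closed in $L^2(\mu)$, and so weak-star closed in $L^\infty(\mu)$. Apply the Krein--Smulian theorem.
\end{proof}

Call a sequence $q=(q_i)$ in $\Rat(K)$ \emph{admissible} if
\[
u=1+\sum_i|q_i|\in L^t(\mu).
\]
This holds, for example, if $\|q_i\|_t\le2^{-i}$. Say that $q$ \emph{represents} $f$ if $f=\sum a_iq_i$ $\mu$-a.e.\ with $\sum|a_i|<\infty$. Every $f\in R^t$ is the sum of a rapidly convergent series in $\Rat(K)$, so some admissible sequence represents it. Countably many admissible sequences can be \emph{merged} into one: multiply each by a sufficiently small positive constant and list all the terms. The merged sequence represents everything that the original ones did. Put
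\begin{equation}\label{Xn}
X_n=\{z\in K:\sup_i|q_i(z)|\le n\},\qquad Y=Y(q)=\bigcup_nX_n.
\end{equation}
By the maximum principle, $\X=(X_n)$ is a $K$-chain. Merging can only shrink $Y$.

\begin{definition}
An admissible sequence $q$ is \emph{rich} if it represents every member of a weak-star dense sequence in $\A$, and $\m(Y(q))$ is minimal among all admissible sequences.
\end{definition}

Rich sequences exist. Indeed, the unit ball of $\A$ is weak-star compact and metrizable, and we can merge the sequences representing a countable dense set with a minimizing family. Merging a rich sequence with an admissible one gives a rich sequence with the same $Y$, up to a null set. Fix a rich sequence $q$, with its majorant $u$ and its chain $\X$.

\begin{lemma}\label{tau}
The map $r\mapsto r|_Y$ extends to a linear map $\tau$ on $R^t$ that takes convergence in $L^t(\mu)$ to convergence in $\m_Y$-measure. On $\A$ it is a contractive, weak-star continuous homomorphism into $L^\infty(\m_Y)$, and $\tau(f)|_\RR\in H^\infty(\X)$ for $f\in\A$.
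\end{lemma}

\begin{proof}
Suppose that $r_k\to0$ in $L^t(\mu)$. Every subsequence has a further subsequence for which $(j\,r_{k_j})_j$ is admissible. By minimality, that sequence is bounded at a.e.\ point of $Y$. So $r_k\to0$ in measure on $Y$, and $\tau$ exists by completeness.

By continuity, $\tau(fh)=\tau(f)\tau(h)$, first for $f\in R^t$ and rational $h$, and then for $f,h\in\A$. If $\|f\|_\infty<1$, then $\tau(f)^k=\tau(f^k)\to0$ in measure, so $|\tau(f)|<1$ a.e. Thus $\tau$ is contractive on $\A$. Its graph in $L^\infty(\mu)\oplus L^\infty(\m_Y)$ is weak-star closed, by the argument of Lemma \ref{closed}. Compactness makes $\tau$ weak-star continuous on balls, and hence on $\A$ by the Krein--Smulian theorem.

If $f=\sum a_iq_i$ is represented, the series converges in $L^t(\mu)$ and uniformly on each $X_n$. Therefore
\begin{equation}\label{series}
\tau(f)=\sum a_iq_i\ \text{ a.e.\ on }Y,\qquad\sum a_iq_i\in R(X_n).
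\end{equation}
The last assertion now follows from weak-star density and Lemma \ref{chain}(a).
\end{proof}

Let $\A_\perp$ be the annihilator of $\A$ in $L^1(\mu)$. The next lemma replaces $L^t$ duality.

\begin{lemma}\label{dense}
The functions $g$ such that $ug\in L^1(\mu)$ and $\int rg\,d\mu=0$ for all $r\in\Rat(K)$ form a norm dense subspace $\mathcal N$ of $\A_\perp$.
\end{lemma}

\begin{proof}
By dominated convergence, $\mathcal N$ annihilates every represented function. So $\mathcal N\subset\A_\perp$.

Suppose that $f\in L^\infty(\mu)$ annihilates $\mathcal N$. If $k\in L^1(\mu)$ annihilates $u^{-1}\Rat(K)$, then $k/u\in\mathcal N$, and so $k$ annihilates $f/u$. Hence $f/u$ lies in the weak-star closure of $u^{-1}\Rat(K)$, which is contained in $W_u$ by Lemma \ref{closed}. Thus $f\in\A$, and $f$ annihilates $\A_\perp$. The Hahn--Banach theorem finishes the proof.
\end{proof}

Choose $(g_j)$ in $\mathcal N$ dense in $\A_\perp$, and set
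\[
G_j=\CT(g_j\mu),\qquad P=\bigcup_j\{G_j\ne0\}.
\]
By \eqref{L1}, $\CT(g\mu)=0$ a.e.\ off $P$ for every $g\in\A_\perp$. Up to null sets, then, none of $P$, $Y$, and $\tau$ depends on the rich sequence.

For $r\in\Rat(K)$ and $\lambda\in K$, the function $(r(z)-r(\lambda))/(z-\lambda)$ is in $\Rat(K)$. Consequently
\begin{equation}\label{rG}
\CT(rg_j\mu)=rG_j\quad\text{a.e.,}
\end{equation}
where both sides vanish off $K$. Since $\sum_i\int|q_ig_j|\,d\mu<\infty$, \eqref{L1} gives $\sum_i|q_iG_j|<\infty$ a.e. Thus $P\subset Y$ up to a null set. Summing \eqref{rG}, we obtain
\begin{equation}\label{fG}
\CT(fg_j\mu)=\tau(f)G_j\quad\text{a.e.}
\end{equation}
for every represented $f$, with the right side read as $0$ off $P$. When tested against compactly supported continuous functions, both sides are weak-star continuous in $f\in\A$. So \eqref{fG} also holds for all $f\in\A$.

\begin{lemma}\label{RinP}
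$\m(\RR\setminus P)=0$.
\end{lemma}

\begin{proof}
Otherwise, some $Q(X_n)$ contains a density point $\lambda$ of $\C\setminus P$ with $\mu(\{\lambda\})=0$. For small $\delta$, put $Z=\D(\lambda,\delta)\setminus P$ and $h_\delta=\CT(\m_Z)/\m(Z)$. Then $|h_\delta|\le C/\delta$. By Fubini's theorem $h_\delta$ annihilates every $g_j$, so $h_\delta\in\A$. The functions
\[
f_\delta(z)=1+(z-\lambda)h_\delta(z)=\frac1{\m(Z)}\int_Z\frac{w-\lambda}{w-z}\,d\m(w)
\]
are bounded by a constant $C_1$ and tend to $0$ off $\lambda$. Hence $\tau(f_\delta)\to0$ in measure.

On the other hand, $\tau(f_\delta)=1+(z-\lambda)\tau(h_\delta)$. So $|\tau(f_\delta)-1|\le1/4$ a.e.\ on $Y\cap\D(\lambda,c\delta)$. Take $S\subset Q(X_n)$ from Corollary \ref{osc} with $\epsilon=1/(4C_1)$. It meets that disk in positive area. Therefore $|\tau(f_\delta)|\ge1/2$ a.e.\ on the fixed set $S$, a contradiction.
\end{proof}

\section{\textbf{Building block functions and an approximation lemma}}

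For any $K$-chain $\X$ and any disk $B$, define
\[
\gamma_\X(B)=\lim_{n\to\infty}\gamma(B\setminus X_n).
\]

\begin{definition}
Let $\nu\in M_0^+(\C)$, and let $\G$ be a weak-star closed subalgebra of $L^\infty(\nu)\oplus L^\infty(\m)$. A \emph{block} for a disk $B$ is a pair $(h,\CT\eta)\in\G$ of norm at most $C$ such that
\[
\eta\in M_0^+(\overline B),\qquad\|\eta\|=\gamma_\X(B),\qquad h=\CT\eta\quad\nu\text{-a.e.\ off }\overline B.
\]
\end{definition}

For the chain of Section 4, take $\nu=\mu$ and
\[
\G_\mu=\{(f,F):\CT(fg_j\mu)=FG_j\text{ a.e.\ for all }j\}.
\]
This space is weak-star closed. If $(f,F)\in\G_\mu$, then $\CT(fg_j\mu)$ vanishes near $\infty$, so $\int fg_j\,d\mu=0$ and $f\in\A$. In view of \eqref{fG},
\[
\G_\mu=\{(f,F):f\in\A,\ F=\tau(f)\text{ a.e.\ on }P\}.
\]
So $\G_\mu$ is an algebra, and it does not depend on the rich sequence.

\begin{lemma}\label{blocks}
For the chain of any rich sequence, $\G_\mu$ contains a block for every disk $B$.
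\end{lemma}

\begin{proof}
We may assume that $a=\gamma_\X(B)>0$. Fix $N\ge1$ and put
\[
\Sigma_n=\bigcup_{j\le N}\bigcup_i\{\mathcal M(q_ig_j\mu)>n/N\}.
\]
Lemma \ref{maximal} and semiadditivity give
\[
\gamma(\Sigma_n)\le\frac{CN}n\sum_{j\le N}\int u|g_j|\,d\mu\longrightarrow0.
\]
So $\gamma(B\setminus(X_n\cup\Sigma_n))\ge ca$ for some large $n$. By Theorem \ref{Tolsa}(1), there is $\sigma\in M_0^+(B\setminus(X_n\cup\Sigma_n))$ with $\|\sigma\|=a$ and $|\CT\sigma|\le C$ a.e.

Each point of $\spt\sigma$ has a neighborhood that either misses $K$ or on which some $|q_i|$ exceeds $n$. In the first case $G_j=0$ there. In the second, $|G_j|\le|\CT(q_ig_j\mu)|/n$ a.e.\ there, by \eqref{rG}. Recall that $\spt\sigma$ is compact and misses $\Sigma_n$. So for all small $\delta$, the mean of $|G_j|$ on $\D(z,\delta)$ is at most $1/N$ whenever $z\in\spt\sigma$ and $j\le N$.

Let $\eta_N$ be the convolution of $\sigma$ with normalized area on $\D(0,\delta)$, with $\delta$ so small that $\eta_N\in M_0^+(B)$. Then $\|\eta_N\|=a$, the function $H_N=\CT\eta_N$ is continuous and bounded by $C$, and $\int|G_j|\,d\eta_N\le a/N$ for $j\le N$. By \eqref{product} and \eqref{L1},
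\[
H_NG_j-\CT(H_Ng_j\mu)=\CT(G_j\eta_N)\longrightarrow0\quad\text{in }L^1_{\rm loc}(\m).
\]
Pass to a subsequence along which $\eta_N\to\eta$ weak-star as measures and $H_N\to h$ weak-star in $L^\infty(\mu)$. Then $H_N\to\CT\eta$ weak-star in $L^\infty(\m)$ and pointwise off $\overline B$. The pair $(h,\CT\eta)$ is a block.
\end{proof}

\begin{lemma}\label{approx}
Let $\X$ be a $K$-chain, and suppose that $\G$ contains a block for every disk. Let $F\in L^\infty(\m)$ have compact support. Assume that
\begin{equation}\label{estimate}
\Big|\int F\db\varphi\,d\m\Big|\le M\delta\|\nabla\varphi\|_\infty\gamma_\X(10B)
\end{equation}
for all disks $B$ of sufficiently small radius $\delta$ and all $\varphi\in C_c^\infty(B)$. Then $(f,F)\in\G$ for some $f$ with $\|f\|_\infty\le C(M+\|F\|_\infty)$.
\end{lemma}

\begin{proof}
Normalize so that $M+\|F\|_\infty\le1$. For small $\delta$, take a smooth partition of unity $(\varphi_j)$ with $0\le\varphi_j\le1$ and $\|\nabla\varphi_j\|_\infty\le C/\delta$, subordinate to the disks $B_j=\D(z_j,\delta)$, $z_j\in\delta(\mathbb Z+i\mathbb Z)$. Keep only the disks that meet the support of $F$. Then $F=\sum_jT_{\varphi_j}F$. Put
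\[
o_j=\delta^{-2}\int_{B_j}|F-F_{B_j}|\,d\m\le C,
\]
where $F_{B_j}$ is the mean of $F$ on $B_j$.

\emph{Step 1: one disk.} Fix $j$, drop it from the notation, and translate $z_j$ to $0$. We construct $(\phi,\Phi)\in\G$ of norm at most $C$, with $\Phi$ analytic and $\phi=\Phi$ $\nu$-a.e.\ off $12\overline B$, such that $e=T_\varphi F-\Phi$ satisfies
\begin{equation}\label{error}
|e(z)|\le C\min(1,\delta^3|z|^{-3})\ \text{ a.e.},\qquad\int|e|\,d\m\le C\delta^2\sqrt o.
\end{equation}

Let $d=\gamma_\X(12B)/12\le\delta$. If $d=0$, then $\db F=0$ on $B$ by \eqref{estimate}. In that case $T_\varphi F=0$ and we take the zero pair. Otherwise, take a partition of unity $(\psi_i)$ of the same kind at scale $d$, and keep the disks $B_i'=\D(w_i,d)$ that meet $B$. Then $10B_i'\subset12B$. Write
\[
\gamma_i=\gamma_\X(10B_i'),\qquad a_i=c_1(T_{\varphi\psi_i}F),\qquad b_i=c_2(T_{\varphi\psi_i}F,w_i).
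\]
By \eqref{estimate}, $|a_i|+|b_i|/d\le C\gamma_i$. Applying (G2) to the sets $10B_i'\setminus X_n\subset12B\setminus X_n$ with $n$ large gives $\sum\gamma_i\le Cd$. We may also replace $F$ by $F-F_B$ in the integrals for $a_i$ and $b_i$ and estimate them directly. The two estimates yield
\begin{equation}\label{Abound}
A:=\sum_i\big(|a_i|+|b_i|/d\big)\le C\min(d,\delta^2o/d)\le C\delta\sqrt o.
\end{equation}

Let $(h_i,H_i)$ be a block for $10B_i'$, and let $(h,H)$ be a block for $12B$. Set
\[
(\phi,\Phi)=-\sum_{\gamma_i>0}\frac{a_i}{\gamma_i}(h_i,H_i)+\beta(h^2,H^2).
\]
Since $c_1(H_i)=-\gamma_i$, we have $c_1(\Phi)=\sum a_i=c_1(T_\varphi F)$. Next,
\begin{gather*}
c_2(T_\varphi F,0)=\sum(b_i+a_iw_i),\qquad c_2(H^2,0)=144d^2,\\
|c_2(H_i,0)+\gamma_iw_i|\le10d\gamma_i.
\end{gather*}
So we can arrange that $c_2(\Phi,0)=c_2(T_\varphi F,0)$ with $|\beta|\le CA/d\le C$.

Any point lies in boundedly many of the disks $20B_i'$. Outside $20B_i'$, both $h_i$ and $H_i$ are bounded by $\gamma_i/(10d)$. As $\sum\gamma_i\le Cd$, the pair $(\phi,\Phi)$ has norm at most $C$. Thus $e$ is bounded, is analytic off $12\overline B$, and has a triple zero at $\infty$. This gives the first inequality in \eqref{error}.

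The same properties give $\int|e|\,d\m\le C\int_{24B}|e|\,d\m$. By \eqref{L1} and \eqref{Abound},
\begin{gather*}
\int_{24B}|\Phi|\,d\m\le C\delta\sum|a_i|+C|\beta|\delta d\le C\delta^2\sqrt o,\\
\int_{24B}|T_\varphi F|\,d\m=\int_{24B}|T_\varphi(F-F_B)|\,d\m\le C\delta^2o.
\end{gather*}
The second inequality in \eqref{error} follows.

\emph{Step 2: summation.} Let $(f^\delta,F^\delta)=\sum_j(\phi_j,\Phi_j)\in\G$. By \eqref{error}, $\|F-F^\delta\|_\infty\le C$ and
\[
\int|F-F^\delta|\,d\m\le C\Big(\sum_j\delta^2\Big)^{1/2}\Big(\sum_j\delta^2o_j\Big)^{1/2}.
\]
As $\delta\to0$, the first sum stays bounded. The second tends to $0$, by continuity of translation in $L^1(\m)$.

To bound $f^\delta$, let $V$ be any disk of radius $\delta$, and sum $\Phi_j$ over those $j$ for which $12\overline{B_j}$ misses $V$. This sum is continuous on $V$ and differs from $F^\delta$ by boundedly many terms. So it is bounded by $C$ everywhere on $V$. It agrees $\nu$-a.e.\ on $V$ with the corresponding sum of the $\phi_j$. Hence $\|f^\delta\|_\infty\le C$. Any weak-star cluster point $f$ of $f^\delta$ has the required properties.
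\end{proof}

\begin{corollary}\label{criterion}
Let $\X$ be any $K$-chain. If $F\in L^\infty(\m)$ has compact support and satisfies \eqref{estimate}, then $F|_\RR\in H^\infty(\X)$.
\end{corollary}

\begin{proof}
Take $\nu=0$ and $\G=\{F\in L^\infty(\m):F|_\RR\in H^\infty(\X)\}$. Theorem \ref{Tolsa}(1) gives $\eta_n\in M_0^+(B\setminus X_n)$ with $\|\eta_n\|=\gamma_\X(B)$ and $|\CT\eta_n|\le C$ a.e. Since $\CT\eta_n$ is analytic near $X_n$, a weak-star cluster point of these transforms is a block, by Lemma \ref{chain}(a). Apply Lemma \ref{approx}.
\end{proof}

We return to the chain of a rich sequence.

\begin{proposition}\label{lift}
Suppose that $r_n\in\Rat(K)$, $\|r_n\|_{X_n}\le1$, and $r_n\to F$ a.e.\ on $P$. Then some $f\in\A$ has $\|f\|_\infty\le C$ and $\tau(f)=F$ a.e.\ on $P$.
\end{proposition}

\begin{proof}
Multiply $r_n$ by a cutoff to obtain a continuous function $F_n$ that equals $r_n$ near $X_n$, is bounded by $2$, and is supported in a fixed large disk. For $\varphi\in C_c^\infty(B)$, the function $T_\varphi F_n$ is analytic off a compact subset of $B\setminus X_n$. By the definition of $\gamma$,
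\[
\Big|\int F_n\db\varphi\,d\m\Big|\le C\delta\|\nabla\varphi\|_\infty\gamma(B\setminus X_n).
\]
So a weak-star cluster point of $(F_n)$ satisfies \eqref{estimate} with $M=C$. It equals $F$ a.e.\ on $P$, because $P\subset Y$ up to a null set. Apply Lemmas \ref{blocks} and \ref{approx}.
\end{proof}

\begin{lemma}\label{PinR}
$\m(P\setminus\RR)=0$.
\end{lemma}

\begin{proof}
Put $Z=P\setminus\RR$. Let $b$ be bounded and zero off $Z$, and let $F=\CT(b\m)$.

Let $\sigma$ be a measure on $X_n$ that annihilates $R(X_n)$. Suppose that $\CT\sigma(\lambda)$ converges absolutely and is nonzero. Then $\lambda\in X_n$, and $\sigma/((z-\lambda)\CT\sigma(\lambda))$ represents evaluation at $\lambda$ and has no mass there. So $\lambda\in Q(X_n)$. Thus $\CT\sigma=0$ a.e.\ on $Z$, and $\int F\,d\sigma=0$ by Fubini's theorem. It follows that $F\in R(X_n)$ for every $n$.

By Runge's theorem and Proposition \ref{lift}, $(f,F)\in\G_\mu$ for some $f$ with $\|f\|_\infty\le C\|F\|_\infty$. By \eqref{product},
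\[
\CT(fg_j\mu)=FG_j=\CT(Fg_j\mu+bG_j\m).
\]
Hence $bG_j\m=(f-F)g_j\mu$, and
\[
\int|bG_j|\,d\m\le C\|\CT(b\m)\|_\infty\int|g_j|\,d\mu.
\]
Now take $b=\chi_Ze^{ik\operatorname{Re}z}$ and let $k\to\infty$. The transforms $\CT(b\m)$ are equicontinuous and uniformly small near $\infty$. By the Riemann--Lebesgue lemma, they tend to $0$ uniformly. So every $G_j$ vanishes a.e.\ on $Z\subset P$, which means that $\m(Z)=0$.
\end{proof}

\section{\textbf{Proof of the Main Theorem}}

Let $\Delta_1=\bigcup_j\{g_j\ne0\}$ and $\Delta_0=K\setminus\Delta_1$. Every bounded function carried by $\Delta_0$ annihilates all $g_j$, and so belongs to $\A$. This gives the direct sum. If $L^t(\mu|_\Delta)\subset R^t$, then every $g_j$ vanishes $\mu$-a.e.\ on $\Delta$. So the second summand is pure.

Assume now that $R^t$ is pure, so that $\mu(\Delta_0)=0$. Let $\X$ be the chain of \emph{any} rich sequence. By Lemmas \ref{RinP} and \ref{PinR}, $\RR=P$ up to a null set. Define $\rho(f)=\tau(f)|_\RR$. This map does not depend on the rich sequence.

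\begin{proof}[Proof of Main Theorem (1)]
Each $G_j$ vanishes a.e.\ off $\overline\RR$. So each $g_j\mu$, and hence $\mu$, is supported in $\overline\RR$. Continuity of $\rho$ is part of Lemma \ref{tau}. Given $f\in R^t$, choose a rich sequence that represents $f$. Then \eqref{series} supplies the required representative. If $\rho(f)=0$, then \eqref{fG} gives $fg_j=0$ for all $j$, so $f=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem (2)]
By Lemma \ref{tau}, $\rho$ is a contractive, weak-star continuous homomorphism of $\A$ into $H^\infty(\X)$. It is injective by (1). By Lemma \ref{chain}(a) and Proposition \ref{lift}, it is onto, and $\|f\|_\infty\le C\|\rho(f)\|_\infty$. Applying this inequality to $f^k$ and taking $k$th roots shows that $\rho$ is isometric. It is therefore a homeomorphism between the weak-star compact unit balls. The Krein--Smulian theorem makes its inverse weak-star continuous.
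\end{proof}

\begin{proof}[Proof of Main Theorem (3)]
The second equality is Lemma \ref{chain}(b). Since $\|q_i\|_t\le\|u\|_t$, the $q_i$ are uniformly bounded near any analytic bounded point evaluation. Such a point therefore lies in some $\inte X_n$.

Conversely, let $3B\subset X_n$, and suppose that no inequality $\sup_B|r|\le M\|r\|_t$ holds. Then some admissible sequence is not uniformly bounded on $B$. Merge it with $q$, and let $\X'$ be the resulting chain. No $X_k'$ contains $B$, so $\gamma_{\X'}(2B)>0$ by $K$-convexity and \eqref{arc}. Lemma \ref{blocks} gives $(h,\CT\eta)\in\G_\mu$ with $\eta\ne0$ supported in $2\overline B$. But $3B\subset Q(X_n)$. Thus $\CT\eta$ agrees a.e.\ on $3B$ with $\rho(h)\in H^\infty(\X)$, which is analytic there. This forces $\eta=0$, a contradiction.
\end{proof}

The converse uses a diagonal argument that we shall need again in Section 7.

\begin{lemma}\label{glue}
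Let $\sigma_n\in M_0^+(K)$. Let $F_k$ be Borel functions with $|F_k|\le1$ and $F_k\in R^n(K,\sigma_1+\dots+\sigma_n)$ for all $k$ and $n$. Then there are $\epsilon_n>0$ such that $\mu=\sum\epsilon_n\sigma_n$ is finite and $F_k\in R^t(K,\mu)$ for all $k$ and all $0<t<\infty$.
\end{lemma}

\begin{proof}
Relist the functions so that each occurs infinitely often. Choose $r_n\in\Rat(K)$ with $\int|r_n-F_n|^n\,d(\sigma_1+\dots+\sigma_n)\le n^{-n}$. Then choose $0<\epsilon_i\le1$ with
\[
\epsilon_i\|\sigma_i\|(1+\|r_n\|_K)^n\le2^{-i}n^{-n}\qquad(n<i).
\]
The measure $\mu$ is finite, and $\|r_n-F_n\|_{L^n(\mu)}\le2/n$.
\end{proof}

\begin{proof}[Proof of Main Theorem (4)]
Write $Q_n=Q(X_n)$. Let $(v_{nj})_j$ be dense in the unit ball of the annihilator of $R^\infty(X_n)$ in $L^1(\m_{Q_n})$. Put
\[
\sigma_n=\Big(\chi_{Q_n}+\sum_j2^{-j}|v_{nj}|\Big)\m.
\]
Let $(F_k)$ be weak-star dense in the unit ball of $H^\infty(\X)$. By bounded convergence, Lemma \ref{glue} applies. It gives $\mu=w\m_\RR$ with $w>0$ on $\RR$. By Lemma \ref{closed}, $H^\infty(\X)\subset R^{t,\infty}(K,\mu)$.

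Each $v_{nj}/w$ is bounded and annihilates $\Rat(K)$ with respect to $\mu$. When $t\ge1$, it therefore annihilates $R^t(K,\mu)$. So every $f\in R^{t,\infty}(K,\mu)$ restricts to an element of each $R^\infty(X_n)$, and $f\in H^\infty(\X)$.

Finally, suppose that $L^t(\mu|_\Delta)\subset R^t(K,\mu)$ and $\m(\Delta\cap Q_n)>0$. Take a density point $\lambda\in Q_n$ of $\Delta$, and take $S$ from Corollary \ref{osc} with $\epsilon=1/2$. Then $S\cap\Delta$ has positive area. The characteristic function of a subset with half that area belongs to $H^\infty(\X)$ and contradicts the corollary. Hence the space is pure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TBall}]
Each component of $\C\setminus X_n$ contains a component of $\C\setminus K$. So \eqref{arc} applies to every sufficiently small disk not contained in $X_n$, uniformly in $n$. By (G3), $Q(X_n)=\inte X_n$. Thus $\RR=U$, and $H^\infty(\X)\subset H^\infty(U)$.

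Extend $F\in H^\infty(U)$ by zero, and let $B$ be a small disk of radius $\delta$. If $B$ lies in some $X_n$, the left side of \eqref{estimate} vanishes. If not, $\gamma_\X(10B)\ge\delta/4$ and \eqref{estimate} is trivial. Corollary \ref{criterion} gives $F\in H^\infty(\X)$.

For $P^t(\mu)$, take $K$ to be a large closed disk and apply this result to the pure summand.
\end{proof}

\section{\textbf{Strings of beads and proof of Theorem \ref{beads}}}

In this section $K$ is a string of beads, so $\Omega=\inte K$ misses $\R$. We write $|E|$ for the length of $E\subset\R$. The first lemma is an elementary relative of the almost additivity results in \cite{erv}.

\begin{lemma}\label{shadows}
Let $V_1,\dots,V_N$ be bounded connected open sets of diameters $d_j$, and let $x_j\in V_j\cap\R$. If the intervals $(x_j-4d_j,x_j+4d_j)$ are disjoint, then $\sum d_j\le C\gamma(\bigcup V_j)$.
\end{lemma}

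\begin{proof}
Comparison with an integral gives $\sum_{j\ne i}d_j|x_i-x_j|^{-2}\le C/d_i$. Hence
\[
\sum_jd_j\sum_{i\ne j}\frac{d_i^2}{|x_i-x_j|^2}\le C\sum_id_i.
\]
After discarding indices that carry at most half of $\sum d_j$, we may assume that each inner sum on the left is at most $C$. Comparing $z$ with the nearest $x_j$, we get $\sum_i\min(1,d_i^2|z-x_i|^{-2})\le C$ for all $z$.

By (G1), there is a function $A$ that is analytic and bounded by $1$ off $\bigcup[x_j-d_j,x_j+d_j]$, with $A(\infty)=0$ and $|c_1(A)|\ge\frac12\sum d_j$. Localizing in the disks $\D(x_j,2d_j)$ gives $A=\sum A_j$. Here $A_j$ is analytic off the $j$th interval, $|A_j|\le C$, and $|c_1(A_j)|\le Cd_j$.

Since $\gamma(V_j)\ge d_j/4$, there is $H_j$, bounded by $C$ and analytic off a compact subset of $V_j$, with $H_j(\infty)=0$ and $c_1(H_j)=c_1(A_j)$. Then $|A_j-H_j|\le C\min(1,d_j^2|z-x_j|^{-2})$. So $\sum H_j$ is bounded by $C$ and has first coefficient $c_1(A)$.
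\end{proof}

For compact $L\subset\R$ and $s>0$, the \emph{sawtooth domains} over $L$ of height $s$ are the components of $\{x+iy:\dist(x,L)<|y|<s\}$. There are finitely many, and each is a Jordan domain with rectifiable boundary. For Hardy and Smirnov classes on such domains, see \cite[Chapter 10]{duren}.

\begin{proposition}\label{beadchain}
Let $\X$ be a $K$-chain. Put $U=\bigcup\inte X_n$, $E_n=\{x\in\R:\Lambda(x,1/n)\subset X_n\}$, and $E(\X)=\bigcup E_n$. Then $\RR=U$ up to a set of zero area, and
\[
H^\infty(\X)=H^\infty(U,E(\X)).
\]
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{chain}(b), since $\m(\partial K)=0$.

Let $r_k\to F$ as in the definition of $H^\infty(\X)$. By normal families, $F$ is analytic on $U$. On each sawtooth domain over $E_n$ of height $1/n$, the convergence is bounded and pointwise. So the boundary values converge weak-star with respect to arc length. On $E_n$, therefore, $r_k$ tends weak-star both to $F_+$ and to $F_-$. Hence $F\in H^\infty(U,E(\X))$.

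Conversely, let $F\in H^\infty(U,E(\X))$ have norm at most $1$, and extend it by zero. Let $B$ have radius $\delta$, and let $\varphi\in C_c^\infty(B)$. By Corollary \ref{criterion}, it suffices to show that for $n>1/\delta$,
\begin{equation}\label{goal}
\Big|\int F\db\varphi\,d\m\Big|\le C\delta\|\nabla\varphi\|_\infty\gamma(10B\setminus X_n).
\end{equation}
This is trivial unless $\gamma(10B\setminus X_n)<\delta/100$, so assume that inequality.

By \eqref{arc}, applied to disks of radius $\delta/10$, every component $V$ of $\C\setminus X_n$ that meets $3B$ lies in $4B$. By $K$-convexity, $V$ contains a bead, and so a real point $x_V$. Let $d_V$ be its diameter, and let $O$ be the union of the intervals $(x_V-2d_V,x_V+2d_V)$. Vitali's covering lemma and Lemma \ref{shadows} give
\[
|O|\le C\gamma(10B\setminus X_n).
\]
If $x\in(B\cap\R)\setminus O$, then $\Lambda(x,\delta)\subset3B$, and this cone meets no $V$. So $x\in E_n$. Moreover, each $V$ is contained in
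\[
T=\{x+iy:|y|\le\dist(x,\R\setminus O)\}.
\]
Thus $F$ is analytic on $B\setminus T$.

Apply Green's formula to $F\varphi$ above and below $T$, after shifting the two boundary graphs vertically by $\pm\epsilon$. As $\epsilon\to0$, the integrals over $\R\setminus O$ cancel, because $F_+=F_-$ almost everywhere on $E_n$. The remaining parts of the graphs have total length $2\sqrt2\,|O|$, and $\|\varphi\|_\infty\le\delta\|\nabla\varphi\|_\infty$. Also $\m(T\cap B)\le2\delta|O|$. These estimates prove \eqref{goal}.
\end{proof}

The algebra $H^\infty(U,E)$ determines $E$ up to zero length. To see this, let $L\subset E\setminus E'$ be compact with $|L|>0$. The function $\exp\big(i\int_L(x-z)^{-1}dx\big)$ is bounded and analytic off $L$. Almost everywhere on $L$, its two limits have moduli $e^{-\pi}$ and $e^{\pi}$. So it lies in $H^\infty(U,E')$ but not in $H^\infty(U,E)$.

\begin{proof}[Proof of Theorem \ref{beads}(a)]
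Let $\X$ be the chain of a rich sequence, and put $E_0=E(\X)$. The Main Theorem and Proposition \ref{beadchain} give the isomorphism.

Given $f\in R^t(K,\mu)$, take a rich sequence that represents $f$, with chain $\X'$. It yields the same $U$ and the same algebra, so $E(\X')=E_0$ up to zero length. By \eqref{series}, $\rho(f)$ is continuous on each $X_n'$. Its upper and lower limits therefore exist and agree almost everywhere on $E(\X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beads}(b)]
At every density point of $K\cap\R$, any double cone of small enough height lies in $\Omega$, apart from its vertex. So we can choose increasing compact sets $L_n\subset E$ and numbers $s_n>0$ such that $|E\setminus\bigcup L_n|=0$ and $\Lambda(x,s_n)\setminus\{x\}\subset\Omega$ for $x\in L_n$.

Take the union of $\{z\in K:\dist(z,\partial K)\ge1/n\}$ and the cones $\Lambda(x,s_i)$ with $x\in L_i$ and $i\le n$. Form $X_n$ by adding the complementary components of this union that are contained in $K$. Those components lie in $\Omega$, so $X_n\cap\R=L_n$. Hence $\X$ is a $K$-chain with $U=\Omega$ and $E(\X)=\bigcup L_n$. By Proposition \ref{beadchain}, $H^\infty(\X)=H^\infty(\Omega,E)$.

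Let $\sigma_n$ be area on $\inte X_n$ plus arc length on the boundaries of the sawtooth domains over $L_n$ of height $s_n$. Let $(F_k)$ be weak-star dense in the unit ball of $H^\infty(\Omega,E)$, and extend each $F_k$ to $E$ by its boundary values. As in Proposition \ref{beadchain}, the rational approximants of $F_k$ converge to it weak-star in each $L^\infty(\sigma_1+\dots+\sigma_n)$. So Lemma \ref{glue} applies. It gives a measure $\mu$, carried by $\Omega\cup E$, with $F_k\in R^t(K,\mu)$ for all $k$ and $t$.

Fix $t>0$. If rational functions converge in $L^t(\mu)$, then they converge locally uniformly on $\Omega$, by subharmonicity. They also converge in the Smirnov class of exponent $t$ on each sawtooth domain. Thus $\abpe(R^t(K,\mu))=\Omega$, and every $f\in R^t(K,\mu)$ is analytic on $\Omega$ with $f_+=f_-=f$ almost everywhere on $E$.

If $\chi_\Delta$ and $\bar z\chi_\Delta$ both belong to this space, then $\chi_\Delta$ vanishes a.e.\ on $\Omega$, and hence almost everywhere on $E$. So the space is pure. The image of $R^{t,\infty}(K,\mu)$ is weak-star closed, is contained in $H^\infty(\Omega,E)$, and contains every $F_k$. It therefore equals $H^\infty(\Omega,E)$, and $E_0=E$ up to zero length.
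\end{proof}

\end{document}
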